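\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\mo{\mathcal O}
\newcommand\mr{\mathcal R}
\newcommand\me{\mathcal E}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Isotrivial families of curves]
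{Isotrivial families of curves on surfaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Our purpose is to decide whether a smooth curve can move on a complex K3
surface of Picard number one without changing its isomorphism class. A surface
swept out by curves with isomorphic normalizations is dominated by a product of
two curves. Many surfaces are not dominated in this way (\cite{Deligne,Schoen}),
but no K3 surface is known to be among them. Curves of maximal variation on K3
surfaces were studied in \cite{DH,Bakker,CG1}. These results concern the general
member of a family, so they do not exclude special isotrivial subfamilies. Chen
and Gounelas \cite{CG2} took up the isotrivial families of \emph{smooth} curves.
They obtained results for the primitive polarization, and left open whether such
families exist in its multiples on surfaces of Picard number one.

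Let $S$ be a surface with $\Pic S=\ZZ H$, where $H$ is ample. We answer the
question for two classes of surfaces:
\begin{itemize}
\item for K3 surfaces such families never exist,
\item for simply connected surfaces of general type they can occur in every
  multiple $|mH|$, $m\geq2$.
\end{itemize}

The main result is the first assertion (Theorem~\ref{thm:main}). It holds for
every K3 surface of Picard number one, in every degree and for every $m$.
Equivalently, the map which sends a smooth curve in $|mH|$ to its isomorphism
class has finite fibers. The statement fails already for Picard number two
(Example~\ref{ex:two}).

In Proposition~\ref{prop:hodge} we show that the differentials which describe the
motion of the curve come from simple factors of its Jacobian of dimension at least
$14$. Then we fix the curve and let the surface move around it. For most values
of $H^2$ and $m$ the curve determines the surface, or confines it to a pencil.
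This leaves four cases (Proposition~\ref{prop:four}). In these we follow the
surface until it degenerates. Hodge theory forces the coordinate ring of the
limit to be the graded ring of a valuation on $S$, and we check that no valuation
gives a ring of the required shape.

We treat singular curves separately. If $H^2\geq48$, then a member of an
isotrivial family has geometric genus at most half of its arithmetic genus, up
to an absolute constant (Theorem~\ref{thm:sing}). We do not settle whether such
very singular families exist.

In the last section we write down explicit surfaces of general type which prove
the second assertion (Theorem~\ref{thm:gt}).

\section{Isotrivial families}
\label{sec:iso}

\begin{definition}
An \emph{isotrivial family of curves} on a smooth projective surface $S$ is a
dominant morphism $\varphi:C\times B\to S$ such that each
$f_b=\varphi(\cdot,b)$ is birational onto its image. Here $C$ and $B$ are smooth
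connected curves and $C$ is projective. If the $f_b$ are embeddings, we speak of
an isotrivial family of \emph{smooth} curves.
\end{definition}

Any nonconstant one-parameter family of integral curves on $S$ with isomorphic
normalizations takes this form after a finite base change and removal of finitely
many fibers. We may replace $B$ by an open subset of its image in the scheme of
morphisms $C\to S$, so we assume that $b\mapsto f_b$ is injective. We write
$\bar B$ for the smooth completion of $B$ and $g$ for the genus of $C$.

Until Section~\ref{sec:gt}, except in Example~\ref{ex:two}, $S$ is a K3 surface
with $\Pic S=\ZZ H$. Let $\omega$ be a nonzero holomorphic two-form and
$T\subset H^2(S,\QQ)$ the transcendental part of the cohomology. It is an
irreducible Hodge structure of dimension $21$. Since $\varphi^*\omega\neq0$, an
isotrivial family gives an embedding
\[T\hookrightarrow H^1(C,\QQ)\otimes H^1(\bar B,\QQ).\]
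In particular $B$ is not rational. Following the idea of \cite{Deligne,Schoen},
we study this embedding by means of Hodge groups.

\begin{lemma}
\label{lem:28}
If $V_1,V_2$ are polarizable rational Hodge structures of type $(1,0)+(0,1)$ and
$T\subset V_1\otimes V_2$, then $\dim V_1\geq28$.
\end{lemma}

\begin{proof}
By Zarhin's theorem \cite{Zarhin}, the endomorphism algebra $E$ of $T$ is a
totally real field or a CM field. In the first case the Hodge group is the
special orthogonal group of $T$ over $E$. As $21$ is odd, $E$ is totally real.
Put $e=[E:\QQ]$ and $r=21/e$. Then $T_\CC=\bigoplus T_\sigma$, where $\sigma$ runs
over the embeddings of $E$, and the Lie algebra $\fh$ of the Hodge group satisfies
\[\fh_\CC=\bigoplus\fh_\sigma,\qquad\fh_\sigma=\mathfrak{so}(T_\sigma).\]
One summand $T_{\sigma_0}$ contains $\omega$ and $\bar\omega$, and the others are
of type $(1,1)$. Hence $r>1$, and $(e,r)$ is $(1,21)$, $(3,7)$ or $(7,3)$.

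The Lie algebra $\fg$ of the Hodge group of $V_1\oplus V_2$ is reductive and maps
onto $\fh$. We may therefore regard $\fh$ as a direct factor of $\fg$. Let
$h\in\fg_\CC$ act by $p-q$ on vectors of type $(p,q)$. Its component in
$\fh_\sigma$ vanishes for $\sigma\neq\sigma_0$. Its component in $\fh_{\sigma_0}$
has three distinct eigenvalues on $T_{\sigma_0}$. Since $h$ has only two
eigenvalues on $V_{i,\CC}$, the $\fh_{\sigma_0}$-module $T_{\sigma_0}$ occurs
neither in $V_{1,\CC}$ nor in $V_{2,\CC}$. It does occur in their tensor product,
so $\fh$ acts nontrivially on $V_1$.

If $e=1$ this gives $\dim V_1\geq210$, the least dimension of an irreducible
$\mathfrak{so}_{21}$-module which is neither trivial nor standard.

Let $e>1$. For a set $I$ of embeddings, let $V_I\subset V_{1,\CC}$ be the sum of
the irreducible $\fh_\CC$-submodules on which exactly the factors $\fh_\sigma$,
$\sigma\in I$, act nontrivially. The automorphisms of $\CC$ permute these spaces,
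and complex conjugation preserves each of them. They are also stable under $h$.
Choose $I\neq\emptyset$ with $V_I\neq0$.

If $I=\{\sigma\}$, we may assume $\sigma\neq\sigma_0$. Then $\fh_\sigma$ commutes
with $h$ and acts nontrivially on both $V_I^{1,0}$ and $V_I^{0,1}$. Adding the
$e$ conjugates of $V_I$ we get $\dim V_1\geq3\cdot2\cdot7$ for $e=3$ and
$\dim V_1\geq7\cdot2\cdot2$ for $e=7$.

If $|I|\geq2$ and $e=3$, then $\dim V_I\geq49$. If $|I|\geq2$ and $e=7$, then
$\dim V_I\geq2^{|I|}$. A transitive group of degree $7$ contains a $7$-cycle, so
either $|I|=7$ or $I$ has at least seven conjugates. In both cases
$\dim V_1\geq28$.
\end{proof}

Denote by $V\subset H^1(C,\QQ)$ the sum of all irreducible Hodge substructures of
dimension at least $28$. By the lemma, the image of $T$ lies in
$V\otimes H^1(\bar B,\QQ)$. If $t$ is a local coordinate on $B$, we can write
\[\varphi^*\omega=dt\wedge\alpha_t,\qquad\alpha_t\in H^0(K_C),\]
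and we obtain

\begin{prop}
\label{prop:hodge}
The forms $\alpha_t$ belong to $V_\CC$. In particular $V\neq0$ and $g\geq14$.
\end{prop}

\section{Extensions of a smooth curve}
\label{sec:ext}

Assume now that $\varphi$ is an isotrivial family of smooth curves in $|mH|$.
Then
\begin{equation}
\label{eq:genus}
g=\tfrac12m^2H^2+1\geq14.
\end{equation}

The case $m=1$ (cf.\ \cite{CG2}) is quickly disposed of. Totaro \cite{Totaro}
proved that $H^1(\Omega^1_S(H))=0$ on a K3 surface of Picard number one with
$H^2\geq24$. By Serre duality $H^1(\Theta_S(-H))=0$, where $\Theta_S$ is the
tangent bundle. Hence $H^0(f_b^*\Theta_S)=0$, and $f_b$ cannot move. From now on
$m\geq2$. By \eqref{eq:genus} we have $m\geq4$ if $H^2=2$.

Let $R=\bigoplus_kH^0(S,kH)$. It is a normal domain with class group
$\Pic S/\ZZ H=0$, hence it is factorial. By \cite{SD} the system $|H|$ has no
base points, and $R$ has the following presentation.
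\begin{itemize}
\item For $H^2=2$ there are generators of degrees $1,1,1,3$ and one relation of
  degree $6$.
\item For $H^2\geq4$ the generators have degree one. The relations are generated
  by a quartic if $H^2=4$, by a quadric and a cubic if $H^2=6$, and by quadrics
  if $H^2\geq8$.
\end{itemize}
Moreover $\Aut S$ has order two if $H^2=2$ and is trivial otherwise
(\cite[Cor.~15.2.12]{Huybrechts}).

The line bundle $M=f_b^*H$ is an $m$-th root of $K_C$, so it does not depend on
$b$. Shrinking $B$, we identify $\varphi^*H$ with the pull-back of $M$. Put
$A=\bigoplus_kH^0(C,M^k)$. As $H^1(S,kH)=0$ for all $k$, the map $f_b^*:R\to A$ is
onto. Its kernel is generated by one element of degree $m$.

Write $A=P/I$, where $P$ is the polynomial ring on a minimal set of homogeneous
generators. All of them have degree less than $m$. Therefore $P\to A$ lifts
uniquely through $f_b^*$ to a graded surjection $P\to R$. Its kernel $J_b$ is the
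ideal of a copy of $S$ containing the fixed curve $C$, and $I$ is generated by
$J_b$ and one form of degree $m$.

If $J_b=J_{b'}$, then $f_b$ and $f_{b'}$ differ by an automorphism of $S$. So the
map $b\mapsto J_b$ is injective if $H^2>2$, and at most two-to-one if $H^2=2$.
For a general curve the K3 surfaces containing it are described in \cite{CD}.
The use of linear syzygies below follows an observation of Wahl \cite{Wahl}.

\begin{prop}
\label{prop:four}
The pair $(H^2,m)$ is one of $(2,4)$, $(2,5)$, $(4,3)$, $(8,2)$.
\end{prop}

\begin{proof}
The ideals $J_b$ and $I$ agree in degrees less than $m$. As $J_b$ is not
constant, it has a generator of degree at least $m$. In view of
\eqref{eq:genus}, it remains to exclude $(4,4)$, $(6,3)$, $(2,6)$ and the pairs
with $H^2\geq10$, $m=2$.

For $(4,4)$ the ideal $J_b$ is determined by a line in the two-dimensional space
$I_4$. For $(6,3)$ it is determined by a line in the two-dimensional space
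$I_3/P_1I_2$. In both cases $B$ injects into $\PP^1$. This is impossible, since
$B$ is not rational.

Let $H^2\geq10$ and $m=2$. For an ideal $J$ denote by $W(J)\subset J_2$ the
smallest subspace such that $W(J)\otimes P_1$ contains all linear syzygies between
the quadrics of $J$. The ideal $J_b$ is prime and contains no linear form. So the
additional quadric of $I$ takes part in no linear syzygy, and $W(J_b)=W(I)$.

If $H^2\geq12$, a smooth hyperplane section of $S$ is a canonical curve of genus
at least $7$. It is Brill--Noether general \cite{Lazarsfeld}, so its Clifford
index is at least $3$. By \cite{Voisin,Schreyer} the syzygies between the quadrics
of such a curve are generated by linear ones. The same holds for $J_b$, because
$R$ is Cohen--Macaulay. Applying this to the Koszul syzygies we get
$(J_b)_2=W(J_b)=W(I)$. Thus $J_b$ is constant, a contradiction.

If $H^2=10$, the six-dimensional space $(J_b)_2$ is spanned by one quadric and the
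five Pfaffians of a skew $5\times5$ matrix of linear forms \cite{Mukai}. The rows
of the matrix are linear syzygies between the Pfaffians. If they involved only a
proper subspace of the span of the Pfaffians, then after a change of basis a
column would vanish, and so would four Pfaffians. Hence $\dim W(I)\geq5$, while
$\dim I_2=7$. Once more $B$ injects into $\PP^1$.

Finally consider $(2,6)$. Let $x=(x_0,x_1,x_2)$ and $y$ be the generators of $P$.
We may assume that $I_6$ is spanned by $y^2-F(x)$ and $yc(x)-q(x)$, where $F=0$ is
the branch curve of $S$. Then $J_b$ is generated by
\[(y+\lambda c)^2-F_\lambda,\qquad F_\lambda=F+2\lambda q+\lambda^2c^2,\]
where $\lambda$ is a nonconstant function of $b$. For general $\lambda$ the sextic
$F_\lambda=0$ is projectively equivalent to $F=0$, which has no nontrivial
projective automorphism. Consequently $F_\lambda=\kappa\cdot(F\circ u)$ with
$\kappa\in\CC(\lambda)$ and $u\in GL_3(\CC(\lambda))$. The discriminant of a plane
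sextic has degree $75$ in the coefficients, so
\[\disc F_\lambda=\bigl(\kappa\,(\det u)^2\bigr)^{75}\disc F.\]
The left-hand side is a polynomial in $\lambda$ of degree at most $150$. Hence
$\kappa\,(\det u)^2$ is a polynomial of degree at most two, and the components of
the curve $\mu^2=\kappa(\lambda)$ are rational. The two isomorphisms of
$\Proj P/J_b$ with $S$ are
\[(x,y)\longmapsto\bigl(ux,\,(y+\lambda c)/\mu\bigr),\qquad\mu^2=\kappa(\lambda).\]
So $B$ is birational to one of these components, a contradiction.
\end{proof}

\begin{remark}
The four remaining cases have $g\leq26$. By the proof of Lemma~\ref{lem:28} they
could occur only on surfaces with real multiplication.
\end{remark}

\section{Degenerate extensions}
\label{sec:deg}

In each case of Proposition~\ref{prop:four} we shall choose a point of $\bar B$,
with a local parameter $t$, and extend the family of rings $P/J_b$ over it.

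In the first three cases $I=(F,G)$, where $F$ is an equation of $S$, of degree
$d=6$ or $4$, and $\deg G=m<d$. The form $G$ is irreducible, because $I$ is prime
and contains no form of smaller degree. We have $J_b=(c_bF+\ell_bG)$, and
$(c_b:\ell_b)$ defines a nonconstant map $\bar B\to\PP(\CC\oplus P_{d-m})$. Its
image meets the hyperplane $c=0$. At such a point we have $c_0=0$ and
$\ell:=\ell_0\neq0$. We introduce a variable $z$ of degree $m$ and put
\[\mr=\bigl(\CC[[t]]\otimes P[z]\bigr)\big/(G-c_tz,\;F+\ell_tz).\]

In the case $(8,2)$ the spaces $(J_b)_2$ define a nonconstant map from $\bar B$ to
the space of hyperplanes in the four-dimensional space $I_2$. The nets of
quadrics which do not define smooth surfaces form an ample divisor in the
Grassmannian of all nets in $\PP^5$. We choose a point of $\bar B$ mapped to this
divisor. We let $\mr$ be the quotient of $\CC[[t]]\otimes P$ by the moving net,
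and $z\in I_2$ a quadric outside the limit net.

Put $R^0=\mr/t\mr$ and $S_0=\Proj R^0$. In all four cases $R^0/(z)=A$. Hence $R^0$
is a complete intersection, $z$ is not a zero divisor, $R^0$ is a domain, and the
graded pieces $\mr_k$ are free over $\CC[[t]]$. The surface $S_0$ is smooth along
the ample curve $C=\{z=0\}$. So it has finitely many singular points and is
normal. By construction
\[\mr[t^{-1}]=R\otimes\CC((t)).\]
On the other hand $R^0\not\cong R$: in the first three cases $R^0$ needs five
generators, and in the last one $S_0$ is singular.

\begin{lemma}
\label{lem:euler}
The derivation $t\partial_t$ of $R\otimes\CC((t))$ preserves $\mr$.
\end{lemma}

\begin{proof}
As $\mr$ is finitely generated, there is a least $p\geq1$ such that
$t^p\partial_t$ preserves $\mr$. Suppose that $p\geq2$. Then $t^p\partial_t$
induces a nonzero derivation $D$ of $R^0$ of degree zero. For each $k$ there is
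an integer $a$ with $t^aR_k[[t]]\subset\mr_k\subset t^{-a}R_k[[t]]$, and
$t^p\partial_t$ raises the order in $t$. Therefore $D$ is nilpotent on each graded
piece, and it generates an action of $\mathbb G_a$ on $S_0$.

Let $\beta\in A_m\cong H^0(K_C)$ be the class of $Dz$. We claim that
$\beta\neq0$. Otherwise $Dz$ is a multiple of $z$, so $Dz=0$ by nilpotence, and
$\mathbb G_a$ acts on the graded ring $A$. This action is trivial, because
$\Aut C$ is finite. Hence $D(R^0)\subset(z)$. Then $D$ kills the generators of
$P$, which have degree less than $m$, and $D=0$. This proves the claim.

Regarded as an element of $R_m\otimes\CC((t))$, the form $z$ is an equation of the
moving curve $f_t(C)\subset S$. Differentiating $z\circ f_t=0$ we find
\[\alpha_t=\pm f_t^*\Res\Bigl(\frac{\partial_tz}{z}\,\omega\Bigr).\]
An isomorphism $M^m\cong K_C$ is unique up to a scalar. So the class of
$\partial_tz$ in $A_m\otimes\CC((t))$ is a multiple of $\alpha_t$ by an element of
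$\CC((t))$. By Proposition~\ref{prop:hodge} it lies in $V_\CC\otimes\CC((t))$.
Multiplying by $t^p$ and reducing modulo $t$ we get $\beta\in V_\CC$.

Let $U\subset S_0$ be the set of smooth points at which some element of degree one
does not vanish. It is invariant, it contains $C$, and its complement is finite.
By adjunction $U$ carries a nowhere vanishing two-form $\omega_0$. This form is
unique up to a scalar, hence invariant under $\mathbb G_a$. Let $\theta$ be the
contraction of $\omega_0$ with the vector field of the action. The residue formula
shows that $\theta|_C$ is a nonzero multiple of $\beta$. In particular $C$ is
generically transverse to the orbits.

The form $\theta$ is invariant and vanishes on the orbits. It is therefore the
pull-back of a rational form $\eta$ on the smooth projective curve $\Gamma$ whose
function field is $\CC(S_0)^{\mathbb G_a}$. The curve $C$ dominates $\Gamma$, and
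$\eta$ is holomorphic because its pull-back to $C$ is. Thus
$\beta\in H^1(\Gamma,\CC)\subset H^1(C,\CC)$.

Now the genus of $\Gamma$ is at most $6$. Indeed, in the case $(8,2)$ the curve
$\Gamma$ is dominated by a general hyperplane section of $S_0$, which has genus
$5$. In the other cases $S_0$ is birational to the surface $G=0$. This is either
a cubic in $\PP^3$, or a surface in $\PP(1,1,1,3)$ whose equation is at most linear
in the last variable. So it is rational, or a cone over a plane curve of degree
at most $5$. But $V$ intersects trivially every Hodge substructure of dimension at
most $12$. We get $\beta=0$, a contradiction.
\end{proof}

By the lemma each lattice $\mr_k$ is generated by eigenvectors of $t\partial_t$,
that is, by elements $t^{-i}x$ with $x\in R_k$. For a nonzero homogeneous $x\in R$
put
\[\nu(x)=\max\{i: t^{-i}x\in\mr\}.\]
Then $R^0$ is the graded ring associated with the filtration of $R$ by $\nu$. Since
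$R^0$ is a domain, $\nu(xx')=\nu(x)+\nu(x')$. Subtracting a multiple of the degree,
we assume that the minimum of $\nu$ on $R_1$ is zero. Then $\nu\geq0$, because $R$
is integral over the subring generated by $R_1$. As $R^0\not\cong R$, the function
$\nu$ is not identically zero.

We call the new grading of $R^0$ the \emph{weight}. Choose the generators of $P$
homogeneous for the weight, and lift them to elements of $R$ with these initial
forms. This gives a surjection $P\to R$. For $X\in P$ we denote by $\wt X$ the
least weight of a monomial of $X$. The part of $X$ of that weight is its
\emph{initial form}. We have $\nu(X)\geq\wt X$, with equality exactly when the
initial form is nonzero in $R^0$.

\begin{lemma}
\label{lem:hyp}
The cases $(2,4)$, $(2,5)$ and $(4,3)$ do not occur.
\end{lemma}

\begin{proof}
Here $R^0=P[z]/(G,F+\ell z)$. The form $G$ is homogeneous for the weight. After
adding to $z$ an element of $P_m$, and to the second relation a multiple of $G$,
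we can write
\[R^0=P[z]/(G,\;F'+\ell z),\qquad F'\equiv F\pmod{(\ell,G)},\]
with $z$ and $F'+\ell z$ homogeneous for the weight. The affine cone over $C$ is
smooth away from the origin. Therefore
\begin{equation}
\label{eq:smooth}
F(o)\neq0\quad\text{at every }o\in\CC^4\setminus\{0\}\text{ with }G(o)=dG(o)=0.
\end{equation}

Lift $z$ to an element $Z\in R_m=P_m$. The element $z$ does not lie in the image
of $P$ in $R^0$. This has two consequences: $Z$ is irreducible in $R$, and its
initial form as a polynomial is a multiple of $G$, with $\wt G<\wt z$.

Next we lift the relation $F'+\ell z=0$ to $R$ by adding monomials of higher
weight. As $d<2m$, they are at most linear in $z$. We obtain a form
\[\Phi=\tilde F+\tilde\ell Z\in P_d\]
which vanishes in $R$, where $\tilde F$ and $\tilde\ell$ have initial forms $F'$
and $\ell$. Since $\wt(\ell G)<\wt(\ell z)=\wt F'$, the initial form of $\Phi$ is a
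nonzero multiple of $\ell G$. In particular $\Phi$ is an equation of $S$. In the
factorial ring $R$ the prime element $Z$ divides $\tilde F$. Hence
\begin{equation}
\label{eq:prime}
\tilde F\text{ is not a product of forms of degree less than }m.
\end{equation}

Let $x_0$ be a generator of degree one and weight zero, and let $w$ be the largest
weight of a generator of $P$. As $S$ is smooth, $\Phi$ contains a monomial which
is the product of a power of $x_0$ and one generator. So
\begin{equation}
\label{eq:bound}
\wt\Phi=\wt\ell+\wt G\leq w.
\end{equation}

Consider first $(4,3)$. The variables have weights
$0=w_0\leq w_1\leq w_2\leq w_3=w$, with $w>0$. Let $o=(0,0,0,1)$. Suppose that
$\ell(o)\neq0$. Then $\wt\Phi=w$ and $\wt G=0$. An irreducible cubic involves at
least three variables, so $w_2=0$. It follows that $x_3$ divides $\Phi$, which is
absurd. Thus $\ell(o)=0$.

By \eqref{eq:bound} no monomial of $G$ is divisible by $x_3^2$. Hence
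\eqref{eq:smooth} gives $F'(o)=F(o)\neq0$, and $F'$ has the largest possible weight
$4w$. So $\tilde F=F'$, and it involves only variables of weight $w$. There are at
most two of them, since otherwise \eqref{eq:bound} would make $G$ divisible by
$x_0$. Then $\tilde F$ is a product of linear forms, contrary to \eqref{eq:prime}.

Now let $H^2=2$. The variables $x_0,x_1,x_2$ have weights $0=w_0\leq w_1\leq w_2$,
and the variable $y$ of degree $3$ has weight $w_y$. Both $F$ and $F'$ contain the
monomial $y^2$. So $2w_y=\wt F'>\wt\Phi\geq0$.

Suppose that $w_y\geq3w_2$. Again $F'$ has the largest possible weight. Hence
$\tilde F=F'$ involves only $y$ and those $x_i$ with $3w_i=w_y$. If both $x_1$ and
$x_2$ had this weight, then \eqref{eq:bound} and $m\geq4$ would make $G$ divisible
by $x_0$. So $\tilde F$ is a quadratic form in $y$ and $x_2^3$, contrary to
\eqref{eq:prime}.

Suppose finally that $w_y<3w_2$, and let $o=(0,0,1,0)$. Then $F'(o)=0$. The
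monomials $x_2^{m-1}x_i$ and $x_2^{m-3}y$ have weight greater than
$w=\max(w_2,w_y)$, so $G(o)=dG(o)=0$. By \eqref{eq:smooth} we must have
$\ell(o)\neq0$. Thus $\wt\ell\geq w_2$ and $\wt G\leq w-w_2<w_y$, which means that
$G$ does not involve $y$. Then $G$ and $dG$ vanish at all points $(0,0,1,y)$. One of
these points is a zero of $F$, contrary to \eqref{eq:smooth}.
\end{proof}

\begin{lemma}
\label{lem:quad}
The case $(8,2)$ does not occur.
\end{lemma}

\begin{proof}
The variables have weights $0=w_0\leq\dots\leq w_5$, with $w_5>0$. The function
$\nu$ induces a nontrivial valuation of $\CC(S)$. The linear forms with $\nu>0$
are those which vanish on its center.

Suppose that the center is a curve. All hyperplane sections of $S$ are integral
and span their hyperplanes. So the center is the section $x_5=0$, and $w_4=0$. The
equations of $S_0$ are then obtained from those of $S$ by setting $x_5=0$. Thus
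$S_0$ is a cone over a curve $\Gamma\subset\PP^4$. As $S_0$ has finitely many
singular points, $\Gamma$ is smooth of genus $5$. The curve $C$ has genus $17$ and
is a double cover of $\Gamma$. So $H^1(C,\QQ)$ is a sum of Hodge structures of
dimensions $10$ and $24$. This gives $V=0$, contrary to
Proposition~\ref{prop:hodge}.

Hence the center is the point $(1:0:\dots:0)$, and $w_1>0$. Choose equations
$\Phi_1,\Phi_2,\Phi_3$ of $S$ with linearly independent initial forms
$q_1,q_2,q_3$, ordered by increasing weight. The $q_i$ are the equations of $S_0$.
The linear parts of the $\Phi_i$ at the center are independent, and that of
$\Phi_i$ involves only variables of weight at least $\wt q_i$. Therefore
$\wt q_i\leq w_{i+2}$. So $\bar q_i=q_i|_{x_0=0}$ involves only variables of weight
less than $w_{i+2}$, and in particular
\[\bar q_i\in\CC[x_1,\dots,x_{i+1}].\]
A point of $S_0\cap\{x_0=0\}$ at which two of the differentials $d\bar q_i$ vanish
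is singular on $S_0$. We shall reach a contradiction by finding a curve of such
points.

If $\bar q_3$ does not contain $x_4^2$, take the line $x_0=x_1=x_2=x_3=0$. If
$w_3=w_4$, then $\bar q_2\in\CC[x_1,x_2]$, and we take the locus
$x_0=x_1=x_2=\bar q_3=0$.

In the remaining case $\bar q_3$ is a nonzero multiple of $x_4^2$, by homogeneity.
It is enough to find a common point of the conics $\bar q_1=0$ and $\bar q_2=0$ in
the plane with coordinates $x_1,x_2,x_3$ which is singular on one of them. The line
joining it to $(0:\dots:0:1)$ is then the required curve. If $\bar q_2$ does not
contain $x_3^2$, the point $x_1=x_2=0$ will do. Otherwise $\bar q_2$ involves only
variables of weight $w_3$, and $\bar q_1$ only variables of smaller weight. So one
of the two forms involves at most one variable, and it is singular at each of its
zeros.
\end{proof}

Proposition~\ref{prop:four} and the last two lemmas together prove

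\begin{theorem}
\label{thm:main}
A complex projective K3 surface of Picard number one carries no isotrivial family
of smooth curves.
\end{theorem}

\begin{corollary}
For every $m\geq1$ the moduli map from the set of smooth curves in $|mH|$ to
$\mathcal M_g$ has finite fibers.
\end{corollary}

\begin{example}
\label{ex:two}
Consider Kond\=o's K3 surface \cite{Kondo}, the double plane
\[y^2=zx^5+w^6+wz^5.\]
Over the lines $w=cz$ with $c^6+c\neq0$ lie mutually isomorphic smooth curves of
genus two. If $\zeta$ is a primitive $25$-th root of unity, the automorphism
$(x,z)\mapsto(\zeta^{-1}x,\zeta^5z)$ multiplies the two-form by $\zeta^4$. So the
transcendental lattice has rank at least $20$. The preimage of the line $z=0$
splits, hence the Picard number is exactly two.
\end{example}

\section{Singular curves}
\label{sec:sing}

Let $f:C\to S$ be the normalization of an integral curve in $|L|$, where $L=mH$.
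Let $p_a=\frac12L^2+1$ be its arithmetic genus and $\delta=p_a-g$. If $f$ is a
general member of an isotrivial family, then $H^0(f^*\Theta_S)\neq0$. We bound
$\delta$ from below using only this condition. The first step is the elementary
transformation from the proof of Bogomolov's restriction theorem
(\cite[\S7.3]{HL}).

\begin{theorem}
\label{thm:sing}
If $H^2\geq48$ and $H^0(f^*\Theta_S)\neq0$, then $\delta\geq\frac14L^2-72$. In
particular the curves of any isotrivial family on such a surface satisfy
$2g\leq p_a+145$.
\end{theorem}

\begin{proof}
A nonzero section $v$ of $f^*\Theta_S$ defines a map $\Omega^1_S\to f_*\mo_C$ with
cokernel of finite length. Its kernel $\me$ is a vector bundle of rank two with
$c_1(\me)=-L$ and $\chi(\me)\geq-20-(1-g)$. By Riemann--Roch
$c_2(\me)\leq24+\delta$. If $\me$ is slope semistable, Bogomolov's inequality
$c_1^2\leq4c_2$ gives $\delta\geq\frac14L^2-24$.

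Otherwise $\me$ has a saturated subsheaf $\mo_S(-kH)$ with $2k<m$. It defines a
section $\eta$ of $\Omega^1_S(kH)$. We have $H^0(\Omega^1_S(jH))=0$ for $j\leq0$.
So $k\geq1$, and $\eta$ does not vanish along $f(C)$. By saturation it does not
vanish along any other curve. Put
\[h=k^2H^2,\qquad x=m/k>2,\]
so that $L^2=x^2h$. The zero scheme $Z$ of $\eta$ is a local complete intersection
of length $h+24$.

The section $f^*\eta$ is annihilated by $v$. The kernel of
$v:f^*\Omega^1_S\to\mo_C$ is a line subbundle of nonnegative degree, because
$K_S$ is trivial. Hence $f^*\eta$ has at least $kH\cdot L=xh$ zeros, counted with
multiplicity.

Make the ideal of $Z$ locally principal by successive blow-ups of points. Let
$\rho_i$ and $\mu_i$ be the multiplicities, at the $i$-th center, of the weak
transform of the ideal and of the strict transform of $f(C)$. The multiplicity of
a complete intersection ideal equals its colength, so
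\[\sum\rho_i^2=h+24,\qquad\sum\rho_i\mu_i\geq xh,\qquad
\sum\mu_i(\mu_i-1)\leq2\delta.\]
For an integer $j\geq2$ put $a_i=\mu_i-(j-1)\rho_i$. Then
\[\mu_i(\mu_i-1)-2(j-1)\rho_i\mu_i+j(j-1)\rho_i^2
=a_i(a_i-1)+(j-1)\rho_i(\rho_i-1)\geq0,\]
and summing over $i$ we get
\[\delta\geq(j-1)\Bigl(xh-\frac j2(h+24)\Bigr).\]
If $x\leq6$ we take $j=3$, which gives
\[\delta\geq\frac{x^2h}4+\frac{(x-2)(6-x)h}4-72\geq\frac{L^2}4-72.\]
If $x>6$ we take $j\geq5$ with $|x-2(j-1)|\leq2$. Since $h\geq48$, we have
$h+24\leq\frac32h$, and
\[\delta\geq\frac{x^2h}4+\frac h4\Bigl((j-1)(j-4)-\bigl(x-2(j-1)\bigr)^2\Bigr)
\geq\frac{L^2}4.\qedhere\]
\end{proof}

\section{Surfaces of general type}
\label{sec:gt}

On the projective plane and on abelian surfaces, automorphisms produce isotrivial
families in all multiples of the polarization. Such families exist also on
surfaces of Picard number one with finite automorphism group.

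Fix $m\geq2$ and a prime $p\geq7$ not dividing $m$, and put $n=mp-1$. In the
weighted projective space $\PP(1,1,m,p)$ with coordinates $x,z,w,y$ consider the
surface
\[X:\qquad y^m=x^nz+w^p+z^{mp}.\]
The partial derivatives of the equation vanish simultaneously only at the origin,
and $X$ avoids the two singular points of the ambient space. So $X$ is smooth, and
it is simply connected (\cite[\S3.2]{Dolgachev}). The class $H=\mo_X(1)$ is ample,
$H^2=1$, and $K_X=(mp-m-p-2)H$ is ample.

The curve $w=cz^m$ belongs to $|mH|$. It is given in $\PP(1,1,p)$ by
\[y^m=x^nz+(1+c^p)z^{mp}.\]
For $c^p\neq-1$ these curves are smooth, and rescaling $x$ and $y$ shows that they
are isomorphic. We compute the Picard group by the method of Shioda \cite{Shioda}.

\begin{theorem}
\label{thm:gt}
We have $\Pic X=\ZZ H$. Hence for every $m\geq2$ there is a simply connected
surface of general type and of Picard number one which carries an isotrivial
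family of smooth curves in the $m$-th multiple of its primitive polarization.
\end{theorem}

\begin{proof}
The group $\mu_m\times\mu_n\times\mu_p$ acts on $X$ by multiplying $y$, $x$ and $w$
respectively. The curve $z=0$ is irreducible, so $H^\perp\subset H^2(X,\CC)$ injects
into the cohomology of the affine surface $y^m=x^n+w^p+1$. By \cite{Pham} the
second cohomology group of this surface is the sum of all characters which are
nontrivial on each of the three factors, each occurring once.

Suppose that the Picard number exceeds one. The algebraic classes in $H^\perp$ form
a nonzero rational representation. It contains a character whose three components
have orders $m'>1$, $n'>1$ and $p$. These numbers are pairwise coprime. So all
characters with the same orders are Galois conjugate, and all the corresponding
eigenlines consist of classes of type $(1,1)$.

Put $i=m/m'$ and $j=n/n'$. Then
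\[m+j+pi<(n+1)\Bigl(\frac1p+\frac1{n'}+\frac1{m'}\Bigr)
\leq(n+1)\Bigl(\frac17+\frac13+\frac12\Bigr)<n+1.\]
Therefore $x^{j-1}y^{i-1}z^{n-m-j-pi}$ is a section of $K_X$. On the affine surface
it is a multiple of the form $x^{j-1}y^{i-m}\,dx\wedge dw$. The components of its
character $(i,j,1)$ have orders $m'$, $n'$ and $p$. So one of the above eigenlines
is of type $(2,0)$, a contradiction.

Thus $\Pic X$ has rank one. It has no torsion because $X$ is simply connected, and
$H$ is a generator because $H^2=1$.
\end{proof}

\end{document}
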